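\documentclass[a4paper,10pt]{amsart}

\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notations}[remark]{Notations}

\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{corollary}[remark]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[remark]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\numeq}{\equiv_{\mathrm{num}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}

\begin{document}
\title[Surfaces with self-maps of every degree]{A short proof of the
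classification of surfaces with self-maps of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J26; Secondary 14J27, 14H52}
\keywords{surjective endomorphism, ruled surface, \'etale quotient,
equivariant rational map}

\begin{abstract}
  We give a short proof of the theorem of Rapagnetta and Sabatino that lists
  the complex projective surfaces with surjective endomorphisms of every
  degree. The proof does not use the classification, due to Fujimoto and
  Nakayama, of the surfaces with one non-invertible surjective endomorphism.
  All irrational ruled surfaces are treated together, by counting the zeros of
  an equivariant rational function. The exceptional surfaces over elliptic
  curves are then read off from the endomorphisms of degree two.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}
The ground field is $\CC$. Surfaces are smooth, connected and projective, and
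so are curves unless they are given as divisors on a surface.

\begin{definition}
  A \emph{self-map} of a variety $X$ is a surjective morphism $X\to X$. We say
  that $X$ \emph{has all degrees} if it has a self-map of degree $n$ for every
  $n\ge 2$. Degrees multiply under composition, so it is enough to ask this
  for $n$ prime.
\end{definition}

Our purpose is to give a simpler proof of the following result of Rapagnetta
and Sabatino \cite[Theorem 2]{rs}.

\begin{theorem}\label{theorem:main}
  A surface has all degrees if and only if it is isomorphic to one of the
  following.
  \begin{itemize}
    \item[(i)] $\PP^1\times\PP^1$.
    \item[(ii)] A quotient $(\PP^1\times C)/G$, where $g(C)\ge 2$ and $G$ is a
      cyclic group acting freely on $C$ and faithfully on $\PP^1$. Either $G$
      is trivial, or it has prime order $p$ and for each
      $\delta\in(\ZZ/p\ZZ)^*$ some $\varphi\in\Aut(C)$ satisfies
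      $\varphi\circ g=g^{\pm\delta}\circ\varphi$ for all $g\in G$.
    \item[(iii)] A bundle $\PP(\cO_E\oplus\cL)$, where $E=\CC/\Lambda$ is an
      elliptic curve, $\cL$ is a line bundle of finite order $k$, and either
      $k\le 3$ or one of the following holds:
      \begin{itemize}
        \item[(iiia)] $k=4$, $\Lambda=\langle 1,\frac{1+i\sqrt7}{2}\rangle$
          and $\cL$ is in the kernel of one of $\frac{3\pm i\sqrt7}{2}$;
        \item[(iiib)] $k=5$, $\Lambda=\langle 1,i\rangle$ and $\cL$ is in the
          kernel of one of $2\pm i$;
        \item[(iiic)] $k=7$, $\Lambda=\langle 1,\frac{1+i\sqrt3}{2}\rangle$
          and $\cL$ is in the kernel of one of $\frac{5\pm i\sqrt3}{2}$.
      \end{itemize}
  \end{itemize}
\end{theorem}

Here $\cL$ is in the kernel of $\beta\in\End(E)$ if $\beta^*\cL$ is trivial.
Identifying $\mathrm{Pic}^0(E)$ with $E$ turns $\beta^*$ into $\bar\beta$, so
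regarding $\cL$ as a point of $E$ gives the same list. Surfaces of type (ii)
exist for every prime $p$, see \cite[Examples 21]{rs}.

The proof in \cite{rs}, the only one we know of, goes through the list of
surfaces with a non-invertible self-map obtained by Fujimoto \cite{fujimoto}
and Nakayama \cite{nakayama}. It uses the classification of toric surfaces, the
description of certain elliptic surfaces as quotients of products, and
Atiyah's classification of bundles on an elliptic curve. It treats ruled
surfaces separately in genus one and in higher genus, and it bounds $k$ with
the help of density estimates and quadratic reciprocity.

None of this is needed below. The main simplification is to write an irrational
ruled surface with all degrees as $(\PP^1\times C)/G$, with $G$ finite,
\emph{before} deciding whether the bundle splits. Every self-map then lifts to
a product $h\times\psi$, and a count of the zeros of $h$ shows both that $G$ is
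cyclic and which primes are degrees. The resulting criterion,
Theorem~\ref{theorem:ruled}, holds in every positive genus. In genus at least
two it is essentially statement (ii). In genus one, applied to the prime $2$,
it gives the exceptional cases of (iii) as the rows of a small table. Several
steps adapt arguments from \cite{amerik,fujimoto,msw,nakayama,rs}. We credit
them where they occur and prove them in full.

Apart from basic facts on curves and ruled surfaces, we rely on the following
classical results, where $e$ is the topological Euler characteristic and
$\kappa$ the Kodaira dimension.
\begin{itemize}
  \item[(A)] \emph{The Enriques--Kodaira classification}
    \cite[Chapters V, VI]{bhpv}. A minimal surface with $\kappa=-\infty$ is
    $\PP^2$ or a $\PP^1$-bundle over a curve. A minimal surface with
    $\kappa\ge0$ has $e\ge0$, and if $e=0$ it is abelian, hyperelliptic, or has
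    $\kappa=1$. The Albanese map of a hyperelliptic surface is an elliptic
    fibration over an elliptic curve. A minimal surface with $\kappa=1$ has an
    elliptic fibration, and its canonical class is numerically a positive
    rational multiple of a fibre.
  \item[(B)] \emph{Elliptic fibrations with $e=0$}
    \cite[III.11, V.7--V.10]{bhpv}. Their only singular fibres are multiples of
    smooth curves. Hence the $j$-invariant has no poles, and all smooth fibres
    are isomorphic.
  \item[(C)] \emph{Chebotarev's theorem} \cite[VII.13.4]{neukirch}. If $K/\QQ$
    is a finite Galois extension, each element of its Galois group is the
    Frobenius of a prime ideal lying over an unramified prime.
  \item[(D)] \emph{Klein's list} \cite{klein}. A finite non-cyclic subgroup of
    $\mathrm{PGL}_2(\CC)$ is dihedral of order $2m$ with $m\ge2$, or is
    isomorphic to $A_4$, $S_4$ or $A_5$.
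\end{itemize}

\begin{notations}
  We write $\numeq$ for numerical equivalence. Let $f$ be a self-map of a
  surface $X$. On $\NS(X)\otimes\QQ$ we have $f_*f^*=\deg f$. So $f^*$ and
  $f_*$ are bijective, and both multiply the intersection form by $\deg f$. In
  particular $f$ contracts no curve and is finite. Its ramification divisor is
  denoted by $R$, so that $K_X\numeq f^*K_X+R$.
\end{notations}

\section{Complex tori and the case $\kappa(X)\ge0$}
We begin with the only step that requires (C). The Lemma and the use of
Frobenius elements are from \cite[Lemma 5]{rs}. We shorten the proof by reading
the number field off the periods of a top form.

\begin{lemma}\label{lemma:torus}
  A complex torus $A$ of dimension $n\ge1$ does not have all degrees.
\end{lemma}

\begin{proof}
  Let $\omega\ne0$ be a holomorphic $n$-form. Its periods over $H_n(A,\ZZ)$
  form a nonzero finitely generated subgroup $P\subset\CC$. Multiplication by a
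  nonzero period embeds the ring $\{\lambda\in\CC:\lambda P\subset P\}$
  additively in $P$. This ring is therefore contained in a number field
  $K\subset\CC$, which we take Galois over $\QQ$. If $f$ is a self-map, then
  $f^*\omega=\lambda\omega$ with $\lambda P\subset P$, so $\lambda\in K$.
  Integrating $f^*(\omega\wedge\bar\omega)$ gives $\deg f=\lambda\bar\lambda$.

  By (C), complex conjugation fixes a prime ideal $\mathfrak p$ of $K$ lying
  over an unramified prime $p$. Then $v_{\mathfrak p}(\lambda\bar\lambda)$ is
  even while $v_{\mathfrak p}(p)=1$, so $\deg f\ne p$.
\end{proof}

The first paragraph of the next proof is standard, see
\cite[Lemma 2.3]{fujimoto}.

\begin{proposition}\label{proposition:nonnegative}
  A surface $X$ with $\kappa(X)\ge0$ does not have all degrees.
\end{proposition}

\begin{proof}
  Suppose it does. Let $f$ be a self-map of prime degree $p$ and let $H$ be an
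  ample divisor. For every $n$,
  \[
    K_X\numeq (f^n)^*K_X+R+f^*R+\dots+(f^{n-1})^*R .
  \]
  Some positive multiple of $K_X$ has a nonzero section, so $R\ne0$ would give
  $K_X\cdot H\ge n$ for all $n$. Hence $f$ is \'etale, $e(X)=p\,e(X)$, and
  $e(X)=0$.

  Blowing up increases $e$. By (A), $X$ is therefore minimal, and it is
  abelian, hyperelliptic, or has $\kappa=1$. Lemma~\ref{lemma:torus} excludes
  the first case. In the other two let $X\to B$ be the elliptic fibration in
  (A). By (B), its smooth fibres are all isomorphic to one of them, $F$.

  If $X$ is hyperelliptic, $f$ induces a self-map $f_B$ of the Albanese curve
  $B$. Then $p$ is the degree of $f_B$ or of a map between two smooth fibres.
  If $\kappa(X)=1$, then $f^*K_X\numeq K_X$ gives $f^*F\numeq F$, and so
  $f_*F\cdot F=0$. Thus $f$ sends fibres to fibres and again induces a self-map
  $f_B$. Since $f^*F\numeq(\deg f_B)F$, we get $\deg f_B=1$, and $p$ is the
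  degree of a map between two smooth fibres. As $p$ is arbitrary, the torus
  $B\times F$ in the first case, or $F$ in the second, has all degrees. This
  contradicts Lemma~\ref{lemma:torus}.
\end{proof}

\section{The case $\kappa(X)=-\infty$: negative curves and rational surfaces}
A \emph{negative curve} is an irreducible curve with negative
self-intersection. The idea of following such a curve until it falls into the
ramification divisor is Nakayama's \cite{nakayama}; see also \cite[\S3]{rs}.
With two degrees at our disposal it disposes of all negative curves at once.

\begin{lemma}\label{lemma:negative}
  A surface with all degrees contains no negative curve.
\end{lemma}

\begin{proof}
  Let $f$ be a self-map and $C$ a negative curve. Write $D=f(C)$ and
  $f_*C=aD$. Then
  \begin{equation}\label{equation:negative}
    a^2D^2=(\deg f)\,C^2,
  \end{equation}
  so $D$ is negative too. Since $f_*$ is injective, any irreducible curve $C'$
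  mapping onto $D$ is numerically a positive multiple of $C$. Then
  $C\cdot C'<0$, that is, $C'=C$. Hence $f^*D=bC$ with $ab=\deg f$.

  Now fix $f$ of degree $2$. Either $b=2$ and $C$ is a component of $R$, or
  $a=2$ and $D^2=C^2/2$. A nonzero integer cannot be halved indefinitely, so by
  iterating $f$ we find $C^2=2^nC_0^2$ for some $n\ge0$ and some component
  $C_0$ of $R$. As $R$ has finitely many components, there is a prime $p$ that
  divides the self-intersection of no negative curve. Apply
  \eqref{equation:negative} to a self-map of degree $p$. The exponent of $p$ is
  even on the left and equal to $1$ on the right, a contradiction.
\end{proof}

\begin{corollary}\label{corollary:reduction}
  A surface with all degrees is $\PP^1\times\PP^1$ or a $\PP^1$-bundle over a
  curve of positive genus. The surface $\PP^1\times\PP^1$ has all degrees.
\end{corollary}

\begin{proof}
  By Proposition~\ref{proposition:nonnegative}, Lemma~\ref{lemma:negative} and
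  (A), such a surface is $\PP^2$ or a $\PP^1$-bundle. Self-maps of $\PP^2$ have
  square degree, and every $\PP^1$-bundle over $\PP^1$ except
  $\PP^1\times\PP^1$ has a negative section. On $\PP^1\times\PP^1$ the map
  $(z,w)\mapsto(z^n,w)$ has degree $n$.
\end{proof}

\section{The case $\kappa(X)=-\infty$: $\PP^1$-bundles over a curve of positive
genus}

\begin{notations}
  In this section $X\to B$ is a $\PP^1$-bundle with fibre $F$, and $g(B)\ge1$.
  Every map $\PP^1\to B$ is constant, so a self-map $f$ of $X$ induces a
  self-map $f_B$ of $B$. We call $X$ a \emph{diagonal quotient} if
  $X\simeq(\PP^1\times C)/G$ over $B=C/G$, where the finite group $G$ acts
  freely on the curve $C$, faithfully on $\PP^1$, and diagonally on the product.
\end{notations}

The aim of the section is the following criterion.

\begin{theorem}\label{theorem:ruled}
  The surface $X$ has all degrees if and only if it is a diagonal quotient
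  $(\PP^1\times C)/G$ with $G$ cyclic, say of order $k$, and for each prime
  $p\ne k$ there are an integer $d\ge1$ and a self-map $\psi$ of $C$ such that
  \begin{equation}\label{equation:criterion}
    d\cdot\deg\psi=p,\qquad \psi\circ g=g^{\pm d}\circ\psi\quad
    \text{for all } g\in G .
  \end{equation}
\end{theorem}

We first produce the group $G$. For $g(B)\ge2$ the next Proposition follows
from \cite[Theorem 3]{nakayama} or \cite[Theorem 1]{amerik}. Our proof works in
genus one as well. It combines the study of the ramification divisor in
\cite[Proposition 2.4]{amerik} with the normal bundle argument of
\cite[Proposition 18]{rs}.

\begin{proposition}\label{proposition:quotient}
  If $X$ has all degrees, it is a diagonal quotient.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lemma:torus} if $g(B)=1$, and by Hurwitz's formula otherwise,
  some prime $p$ is not the degree of a self-map of $B$. Let $f$ be a self-map
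  of $X$ of degree $p$. Then $f_B$ is an automorphism and $f$ has degree $p$ on
  each fibre.

  The classes $\Delta=-K_{X/B}$ and $F$ are a basis of $\NS(X)\otimes\QQ$, with
  $\Delta^2=F^2=0$ and $\Delta\cdot F=2$. From $f^*F\numeq F$ we get
  $f^*\Delta\cdot F=2p$, and $(f^*\Delta)^2=0$ then forces
  $f^*\Delta\numeq p\Delta$. Therefore
  \[
    R\numeq(p-1)\Delta,\qquad R+f^*R\numeq(p^2-1)\Delta .
  \]
  Let $T$ be the reduced curve supporting $R+f^*R$. Every irreducible curve
  $D\numeq x\Delta+yF$ has $y\ge0$: either it is a fibre, or $x>0$ and
  $4xy=D^2\ge0$ by Lemma~\ref{lemma:negative}. So every component $D$ of $T$
  has $y=0$. The components are thus disjoint, have self-intersection zero, and
  by adjunction satisfy
  \[
    2p_a(D)-2=K_X\cdot D=(2g(B)-2)\,D\cdot F .
  \]
  Comparing this with Hurwitz's formula for the normalization of $D$, whose
  genus is at most $p_a(D)$, we see that $D$ is smooth and \'etale over $B$.
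  Hence on some finite \'etale cover $B'\to B$ the curve $T$ splits into
  $n=T\cdot F$ disjoint sections.

  We claim that $X$ becomes trivial on a finite \'etale cover of $B$. If
  $n\ge3$, three disjoint sections trivialize it over $B'$. Suppose $n\le2$. A
  self-map of $\PP^1$ of degree $p$ has at least two critical points, so $n=2$,
  $T$ is the support of $R$, and $f^{-1}(T)\subset T$. The two points of $T$ in
  a fibre then have one preimage each. It follows that $f^*T=pT$ and that $f$
  restricts to an automorphism $\tau$ of $T$. The normal bundle $\cN=\cO_T(T)$
  has degree zero on each component, and $\tau^*\cN\simeq\cN^{p}$. Some power
  $\tau^r$, $r\ge1$, acts on each component as the identity (if $g(B)>1$) or as
  a translation (if $g(B)=1$). Thus $\cN\simeq\cN^{p^r}$, and $\cN$ is torsion.
  Over $B'$ the two disjoint sections identify the bundle with
  $\PP(\cO\oplus\cM)$, where $\cM$ is the normal bundle of one of them. Being a
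  pull-back of $\cN$, the bundle $\cM$ is torsion, and it becomes trivial on a
  further finite \'etale cover. This proves the claim.

  We may take the trivializing cover $C\to B$ to be Galois, with group $G$. The
  action of $G$ on $X\times_BC\simeq\PP^1\times C$ is diagonal, because every
  morphism from $C$ to the affine variety $\mathrm{PGL}_2(\CC)$ is constant.
  Finally, we divide $C$ and $G$ by the kernel of the action on $\PP^1$.
\end{proof}

Next we describe all self-maps of a diagonal quotient. As in
\cite[\S1]{amerik}, the point is that the rational functions of a given degree
form an affine variety.

\begin{lemma}\label{lemma:lift}
  The self-maps of a diagonal quotient $X=(\PP^1\times C)/G$ are exactly the
  maps induced by products $h\times\psi$ of self-maps of $\PP^1$ and $C$ such
  that, for some endomorphism $\theta$ of $G$,
  \begin{equation}\label{equation:equivariance}
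    h\circ g=\theta(g)\circ h,\qquad \psi\circ g=\theta(g)\circ\psi
    \qquad\text{for all } g\in G .
  \end{equation}
  The induced map has degree $\deg h\cdot\deg\psi$. If this number is prime,
  $\theta$ is an automorphism.
\end{lemma}

\begin{proof}
  Such a product clearly descends to a self-map of the stated degree. If the
  degree is prime, one of $h,\psi$ is invertible. As $G$ acts faithfully on
  both factors, $\theta$ is then injective.

  Conversely, let $f$ be a self-map. Write $B=U/\Gamma$, with $U$ the universal
  cover, and let $\rho:\Gamma\to G$ be the surjection with $C=U/\ker\rho$. The
  universal cover of $X$ is $\PP^1\times U$, and $f$ lifts to a map
  $(z,u)\mapsto(h_u(z),\Psi(u))$ of it. There is an endomorphism
  $\gamma\mapsto\gamma'$ of $\Gamma$ with
  \[
    h_{\gamma u}\circ\rho(\gamma)=\rho(\gamma')\circ h_u,\qquad
    \Psi\circ\gamma=\gamma'\circ\Psi .
  \]
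  The $h_u$ are rational functions of a fixed degree $d\ge1$. The map
  $u\mapsto h_u$ is invariant under the finite index subgroup
  $\{\gamma:\rho(\gamma)=\rho(\gamma')=1\}$. So it defines a holomorphic map
  from a compact Riemann surface to the complement of the resultant
  hypersurface in $\PP^{2d+1}$, which is affine. Hence $h_u=h$ is independent
  of $u$. Since $h$ is surjective, $\rho(\gamma)=1$ implies $\rho(\gamma')=1$.
  Therefore $\theta(\rho(\gamma))=\rho(\gamma')$ is well defined, and $\Psi$
  descends to the required $\psi$.
\end{proof}

The last ingredient is a count of zeros. For $j=1$ this count, and the
obstruction it gives for dihedral groups, are known in the dynamics of rational
maps; see \cite[\S2]{msw}.

\begin{lemma}\label{lemma:zeros}
  Let $\zeta$ be a primitive $k$-th root of unity and $h$ a nonconstant
  rational function with $h(\zeta z)=\zeta^jh(z)$. If exactly one of $0,\infty$
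  is a zero of $h$, then $\deg h\equiv\pm j\pmod k$. Otherwise $k$ divides
  $\deg h$.
\end{lemma}

\begin{proof}
  The Laurent expansions of $h$ at $0$ and $\infty$ involve only powers $z^m$
  with $m\equiv j\pmod k$. So the orders of $h$ at these points are congruent
  to $j$ and $-j$. The zeros in $\CC^*$ fall into orbits of $k$ points of equal
  multiplicity. Now add the multiplicities of all the zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:ruled}]
  Suppose that $X$ has all degrees, and write it as $(\PP^1\times C)/G$ by
  Proposition~\ref{proposition:quotient}. Assume that $G$ is not cyclic. By (D)
  it contains a dihedral group $D=\langle r,s\rangle$ of order $2\ell$, where
  $r$ has prime order $\ell$ and $s$ is an involution; for $\ell=2$ this is the
  four-group. Let $h,\psi,\theta$ be given by Lemma~\ref{lemma:lift} for a
  self-map of degree $\ell$. Recall that $\theta$ is an automorphism.

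  If $\deg\psi=\ell$, then $C$ is elliptic. Acting freely, $G$ consists of
  translations and is abelian. So $\ell=2$, and $D$ contains every translation
  of order $2$. But $\psi$, having degree $2$, is invariant under one such
  translation $g$. Then $\theta(g)=1$, which is impossible.

  If $\deg h=\ell$, choose coordinates on the source and on the target of $h$
  so that $r$ and $\theta(r)$, respectively, fix $0$ and $\infty$. Then
  $h(\zeta z)=\zeta^jh(z)$, with $\zeta$ of order $\ell$ and $\ell\nmid j$. The
  element $s$ normalizes $\langle r\rangle$, so it permutes $0$ and $\infty$.
  It exchanges them, since a finite group fixing both is cyclic. The same holds
  for $\theta(s)$. Now $h(0)$ is fixed by $\theta(r)$, so it is one of
  $0,\infty$, and $h(\infty)=\theta(s)(h(0))$ is the other.
  Lemma~\ref{lemma:zeros} gives $\ell\equiv\pm j\pmod\ell$, again impossible.

  Hence $G$ is cyclic, of order $k$, and in a suitable coordinate it acts on
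  $\PP^1$ through multiplication by the $k$-th roots of unity. Take
  $h,\psi,\theta$ for a self-map of prime degree $p\ne k$, and write
  $d=\deg h$ and $\theta(g)=g^j$. Since $d\in\{1,p\}$, it is divisible by $k$
  only if $k=1$. In all cases Lemma~\ref{lemma:zeros} gives
  $j\equiv\pm d\pmod k$, and this is \eqref{equation:criterion}.

  For the converse we use the same maps as \cite[Corollary 20]{rs}. If
  \eqref{equation:criterion} holds, then $h(z)=z^{\pm d}$ and $\psi$ satisfy
  \eqref{equation:equivariance} with $\theta(g)=g^{\pm d}$, and they give a
  self-map of degree $p$. If $k$ is prime, $h(z)=z+z^{1-k}$ and
  $\psi=\mathrm{id}$ satisfy \eqref{equation:equivariance} with
  $\theta=\mathrm{id}$, and they give a self-map of degree $k$.
\end{proof}

\begin{corollary}\label{corollary:highergenus}
  If $g(B)\ge2$, then $X$ has all degrees if and only if it is as in
  Theorem~\ref{theorem:main}~(ii).
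\end{corollary}

\begin{proof}
  Here $g(C)\ge2$, so \eqref{equation:criterion} asks for $\psi\in\Aut(C)$ with
  $\psi g\psi^{-1}=g^{\pm p}$ for all $g\in G$. This is no condition if $k=1$.
  If $k>1$ it forces $p\nmid k$ for every prime $p\ne k$, so $k$ is prime.
  Every element of $(\ZZ/k\ZZ)^*$ is a product of classes of primes $p\ne k$,
  and composing the corresponding automorphisms gives the condition in (ii).
  Conversely, that condition with $\delta=p\bmod k$ is
  \eqref{equation:criterion}.
\end{proof}

\section{The case $\kappa(X)=-\infty$: $\PP^1$-bundles over an elliptic curve}
It remains to make Theorem~\ref{theorem:ruled} explicit when the base is an
elliptic curve $E=\CC/\Lambda$.

\begin{notations}
  We identify $\End(E)$ with $\{\alpha\in\CC:\alpha\Lambda\subset\Lambda\}$. A
  unitary character $\chi$ of $\Lambda$ defines a line bundle $\cL_\chi$, the
  quotient of $\CC\times\CC$ by $(z,u)\mapsto(\chi(\lambda)z,u+\lambda)$,
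  $\lambda\in\Lambda$. The map $\chi\mapsto\cL_\chi$ is a group isomorphism
  onto $\mathrm{Pic}^0(E)$ \cite[\S2.2]{bl}, and
  $\alpha^*\cL_\chi\simeq\cL_{\chi\circ\alpha}$.

  A diagonal quotient over $E$ with $G$ cyclic of order $k$ is given by a
  character $\chi$ of order $k$, with
  \[
    \Lambda_0=\ker\chi,\qquad C=\CC/\Lambda_0,\qquad G=\Lambda/\Lambda_0 ,
  \]
  and $G$ acting on $\PP^1$ through $\chi$. It is the projective completion of
  $\cL=\cL_\chi$. These quotients are therefore exactly the surfaces
  $\PP(\cO_E\oplus\cL)$ with $\cL$ of order $k$.
\end{notations}

\begin{lemma}\label{lemma:elliptic}
  Condition \eqref{equation:criterion} can be met for the prime $p$ if and only
  if there are an integer $d\ge1$ and $\alpha\in\End(E)$ such that
  \begin{equation}\label{equation:elliptic}
    d\,|\alpha|^2=p,\qquad (d-\alpha)^*\cL\simeq\cO_E .
  \end{equation}
\end{lemma}

\begin{proof}
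  A self-map of $C$ has the form $\psi(u)=\alpha u+c$, with $\alpha\ne0$ and
  $\alpha\Lambda_0\subset\Lambda_0$, and its degree is $|\alpha|^2$. Replacing
  $\psi$ by $-\psi$ if necessary, we may take the sign in
  \eqref{equation:criterion} to be positive. The relation
  $\psi\circ g=g^d\circ\psi$ then reads $(d-\alpha)\Lambda\subset\Lambda_0$.
  This inclusion by itself implies $\alpha\Lambda\subset\Lambda$ and
  $\alpha\Lambda_0\subset\Lambda_0$. For $\alpha\in\End(E)$ it says that
  $\chi\circ(d-\alpha)$ is trivial.
\end{proof}

As in \cite[Lemma 32]{rs}, the prime that matters is $2$. We treat all curves
$E$ together, and need no prior bound on $k$.

\begin{proposition}\label{proposition:elliptic}
  Condition \eqref{equation:elliptic} can be met for every prime $p\ne k$ if
  and only if $(E,\cL)$ is as in Theorem~\ref{theorem:main}~(iii).
\end{proposition}

\begin{proof}
  Suppose that $k\ge4$ and that \eqref{equation:elliptic} holds for $p=2$. Put
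  $\beta=d-\alpha$. If $\alpha$ were real, it would be an integer, so
  $\alpha=\pm1$, $d=2$ and $\beta\in\{1,3\}$, which gives $k\le3$. Hence
  $\alpha$ is not real, and the integer $t=\alpha+\bar\alpha$ satisfies
  $t^2<4|\alpha|^2$. There are two possibilities:
  \begin{align*}
    &d=2,\quad|\alpha|^2=1,\quad |t|\le1,\quad|\beta|^2=5-2t;\\
    &d=1,\quad|\alpha|^2=2,\quad |t|\le2,\quad|\beta|^2=3-t.
  \end{align*}
  Since $\beta\Lambda\subset\Lambda_0$, the index $k=[\Lambda:\Lambda_0]$
  divides $[\Lambda:\beta\Lambda]=|\beta|^2\le7$. As $k\ge4$, we get
  $k=|\beta|^2$, and the only solutions are the following.
  \[
    \renewcommand{\arraystretch}{1.4}
    \begin{array}{c|c|c|c|c}
      d & t & \beta & k & \ZZ[\beta]\\ \hline
      1 & -1 & \frac{3\pm i\sqrt7}{2} & 4 & \ZZ[\frac{1+i\sqrt7}{2}]\\
      1 & -2 & 2\pm i & 5 & \ZZ[i]\\
      2 & 0 & 2\pm i & 5 & \ZZ[i]\\
      2 & -1 & \frac{5\pm i\sqrt3}{2} & 7 & \ZZ[\frac{1+i\sqrt3}{2}]
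    \end{array}
  \]
  The rings in the last column are Euclidean. So the $\ZZ[\beta]$-module
  $\Lambda$ is free of rank one, and $E\simeq\CC/\ZZ[\beta]$. Since
  $\beta^*\cL$ is trivial, we are in one of the cases (iiia)--(iiic).

  Conversely, if $p\equiv\pm1\pmod k$, then \eqref{equation:elliptic} holds
  with $d=p$ and $\alpha=\pm1$. This covers every $p\ne k$ when $k\le3$, and
  every odd $p$ when $k=4$. In cases (iiia)--(iiic) let $\beta$ be the listed
  endomorphism with $\beta^*\cL$ trivial. For $k=4$ and $p=2$, take $d=1$ and
  $\alpha=1-\beta$. For $k=5$ or $7$, the endomorphism $\varepsilon=2-\beta$ is
  a root of unity and $\varepsilon^*\cL\simeq\cL^2$. Every prime $p\ne k$ is
  congruent modulo $k$ to some $\pm2^n$, and we take $d=p$ and
  $\alpha=\pm\varepsilon^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
  Corollary~\ref{corollary:reduction} gives (i) and leaves only $\PP^1$-bundles
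  over a curve of positive genus. In genus at least two, those with all degrees
  are the surfaces in (ii), by Corollary~\ref{corollary:highergenus}. In genus
  one they are the surfaces in (iii), by Theorem~\ref{theorem:ruled},
  Lemma~\ref{lemma:elliptic} and Proposition~\ref{proposition:elliptic}.
\end{proof}

\end{document}
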